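\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\eps}{\varepsilon}

\title{Quasigeodesics through One Vertex\\ and\\ Unzipping Convex Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every convex polyhedron has a simple closed quasigeodesic
through at most one vertex, as conjectured by O'Rourke and V\^{\i}lcu.
The curve is a shortest one among those that leave curvature at most $2\pi$
to each side, and the proof needs neither smoothing nor min-max.
As a consequence, every convex polyhedron can be unfolded to a simple polygon
by cutting a single path, after an arbitrarily small change to its surface
at one vertex.
\end{abstract}

\section{Introduction}

Itoh, O'Rourke and V\^{\i}lcu~\cite{IOV} showed how to unfold a convex
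polyhedron $\PP$ from a quasigeodesic loop. Their construction is at its
simplest when the loop is convex to both sides, that is, when it is a simple
closed quasigeodesic. Such curves are supplied by a theorem of
Pogorelov~\cite{Pog}, which says nothing about the vertices they meet.
O'Rourke and V\^{\i}lcu conjectured that one vertex always
suffices~\cite[Open Problem~18.13]{OV21}, and verified this for
tetrahedra~\cite{OV22}.

We prove their conjecture (Theorem~\ref{thm:one}). We then apply it to the
\emph{zipper problem} of Demaine, Demaine, Lubiw, Shallit and
Shallit~\cite{Zip}: can every convex polyhedron be unfolded without overlap by
cutting one path? We show that the answer is yes once a single vertex has been
split into two, arbitrarily close together (Theorem~\ref{thm:zip}), and also
yes after an affine transformation (Theorem~\ref{thm:sharp}).
We do not settle the zipper problem for $\PP$ itself.

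\paragraph{Quasigeodesics.}
A polygonal curve on $\PP$ is a \emph{geodesic} if it has surface angle $\pi$
on both sides at each point, and a \emph{quasigeodesic} if both angles are at
most $\pi$. Thus a quasigeodesic is straight except at vertices of $\PP$.

Pogorelov obtained three closed quasigeodesics as limits of the
Lyusternik--Schnirelmann geodesics on smooth approximations of $\PP$. Each is
either simple or a segment traversed twice. Chartier and de~Mesmay~\cite{CdM}
gave a polyhedral min-max proof that a weakly simple one exists, and
Demaine, Hesterberg and Ku~\cite{DHK} compute one that may cross itself.
In this paper \emph{simple} always means injective.

Our starting point is a different classical idea. Poincar\'e~\cite{Poi}
proposed to find a closed geodesic on a smooth convex surface as the shortest
curve that bisects the total curvature. This was made rigorous by
Croke~\cite{Cro} and by Hass and Morgan~\cite{HM}. On a polyhedron curvature
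can be enclosed at no cost in length, and an exact bisection need not exist.
We replace bisection by two inequalities, and find that a minimizer can then
be held in place by only one vertex.

\paragraph{Unzippings.}
An \emph{unzipping} of $\PP$ is a simple polygonal path through all the
vertices such that $\PP$, cut along the path, develops onto a simple polygon.
The path may cross faces. The star unfoldings from a point~\cite{AO}, from a
loop~\cite{IOV} and from a geodesic arc~\cite{KL} cut trees that have, in
general, a leaf for nearly every vertex, whereas an unzipping has two leaves.
The Platonic and Archimedean solids have unzippings~\cite{Zip}.
O'Rourke conjectured that some convex polyhedron has none~\cite{OR15}, and
constructed convex caps that have none~\cite{OR18}. Theorem~\ref{thm:zip}
shows that any closed counterexample can be destroyed by an arbitrarily small
change of its metric.

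We borrow the slits and curvature triangles of~\cite{IOV}, and the digon
tailoring of~\cite{OV21}. Spiral cuts were explored in~\cite{OR15}, and thin
spiraling strips are familiar from the unfolding of orthogonal
polyhedra~\cite{DFO}.

\paragraph{Curvature and Notation.}
By a convex polyhedron we mean its surface, and we admit doubly covered convex
polygons. The curvature $\omega(v)$ of a vertex is $2\pi$ minus its total
angle, so $0<\omega(v)<2\pi$. For a set $S$ we write $\omega(S)$ for the sum
over the vertices in $S$. Then $\omega(\PP)=4\pi$, and for a polygonal disk $H$
with boundary angles $\theta_i$ the Gauss--Bonnet formula reads
\begin{equation}\label{eq:GB}
\sum_i(\pi-\theta_i)=2\pi-\omega(\operatorname{int}H).
\end{equation}
We use Alexandrov's theorem~\cite{Ale}: a sphere glued from polygons, with
total angle at most $2\pi$ at every point, is isometric to a convex polyhedron.
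The length of a curve $C$ is $|C|$. Symbols are collected in the Appendix.

\section{Example}

Let $\PP$ be a doubly covered equilateral triangle $abc$. Each vertex has
curvature $\frac43\pi$. By~\eqref{eq:GB} a simple closed geodesic encloses
curvature exactly $2\pi$, so $\PP$ has none. Draw the altitude from $a$ on both
faces. The resulting loop $Q$ is straight where it crosses $bc$, and has angle
$\frac13\pi$ on each side at $a$. It is a quasigeodesic through one vertex.

Now trim the corner $a$ along a line parallel to $bc$, as near to $a$ as we
please. The surface becomes a doubly covered trapezoid, $a$ is replaced by two
vertices of curvature $\frac23\pi$, and $Q$ becomes a closed geodesic.

\paragraph{Procedure.}
The general construction has three steps.
\begin{enumerate}
\item Find a closed quasigeodesic $Q$ through at most one vertex.
\item Split that vertex in two, so that $Q$ becomes a closed geodesic.
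\item Slit both halves, and join the slits into one path that winds many
times around $Q$.
\end{enumerate}
We take these in turn.

\section{Shortest Balanced Curves}

Call a simple closed polygonal curve \emph{balanced} if each of the two open
disks it bounds contains curvature at most $2\pi$. Vertices on the curve count
toward neither side. By~\eqref{eq:GB}, every simple closed quasigeodesic is
balanced. Balanced curves exist: list the vertices in any order, let $u$ be the
first at which the running sum of curvatures exceeds $2\pi$, and draw a curve
through $u$ that separates the earlier vertices from the later ones.

Let $\lambda$ be the infimum of the lengths of balanced curves. Choose oriented
balanced curves $C_k$ with $|C_k|\to\lambda$, parametrized at constant speed.
Passing to a subsequence, they converge uniformly to a closed curve $Q$ with
$|Q|\le\lambda$. A balanced curve cannot lie in a disk that contains at most
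one vertex, because the outside of such a disk has curvature more than $2\pi$.
In particular $Q$ is not a point.

All our arguments \emph{redraw} $C_k$ inside a disk $D$: the arcs of
$C_k\cap D$ are replaced by disjoint arcs in $D$ that join the same pairs of
endpoints. The result is again a simple closed curve, and every vertex outside
$D$ stays on the side where it was. If the result is balanced, then its length
is at least $\lambda$, so the length saved tends to $0$ as $k\to\infty$.

A \emph{visit} of $Q$ to a vertex $v$ is a connected component of the set of
parameters that $Q$ maps to $v$.

\begin{lemma}\label{lem:straight}
Either $Q$ is a closed geodesic, or it consists of finitely many geodesic
segments between visits. No two branches of $Q$ cross transversally at a
nonvertex point.
\end{lemma}
\begin{proof}
Let $D$ be a small round disk with no vertex, whose boundary meets every $C_k$
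transversally. This excludes only countably many radii. The arcs of $C_k\cap D$
are disjoint, so the chords with the same endpoints are disjoint too. Redrawing
with these chords keeps $C_k$ balanced. Hence the total excess of the arcs over
their chords tends to $0$, and $Q$ is straight wherever it is interior to $D$.

So $Q$ is a geodesic between consecutive visits. A geodesic that leaves a
vertex travels radially for a definite distance before it meets a vertex
again, so there are finitely many visits. A transversal crossing of $Q$ would
force $C_k$ to cross itself for large $k$.
\end{proof}

Suppose from now on that $Q$ visits some vertex. Fix $r>0$ so small that the
disks $D_v$ of radius $r$ about the visited vertices are disjoint cones, free
of other vertices, and $Q$ meets $D_v$ only in two radii for each visit. The
two radii may coincide. Redraw each $C_k$ with chords, as above, in small disks
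centered at the finitely many points of $Q\cap\partial D_v$. After this, for
large $k$, the set $C_k\cap D_v$ consists of exactly one arc for each visit.
The ends of the arc converge to the ends of the two radii. The arc comes within
$o(1)$ of $v$, so its length is at least $2r-o(1)$.

\begin{lemma}\label{lem:once}
No vertex is visited twice. Consequently $Q$ is either simple, or it runs back
and forth once along a simple geodesic segment joining two distinct vertices.
\end{lemma}
\begin{proof}
Suppose $v$ is visited at least twice. Among two or more disjoint arcs in a
disk there are two that cut off disjoint intervals of the boundary containing
no other endpoints. One of these intervals, $J$, subtends at most half of the
total angle at $v$, that is, at most $\pi-\omega(v)/2$. Replace its arc by the
chord across the sector over $J$, which has length at most
$2r\cos(\omega(v)/4)$.

Redraw every other arc by following the radii from its two ends until they are
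very near $v$. Connect the radii there by disjoint arcs in the original
pattern, one of which passes through $v$. These radii lie outside the sector
over $J$, so they miss the chord, and each new arc has length at most
$2r+o(1)$.

The new curve contains $v$, and no other vertex has changed sides, so it is
balanced. But we have saved at least $2r(1-\cos(\omega(v)/4))-o(1)$, a
contradiction.

Now suppose that two branches of $Q$ pass through a nonvertex point. By
Lemma~\ref{lem:straight} they are tangent, so they follow a common geodesic
$\sigma$ in each direction until it reaches a vertex. That vertex has only one
visit, so one branch arrives there and the other leaves. Thus $Q$ turns back at
both ends of $\sigma$, and consists of $\sigma$ traversed twice. The two ends
are different visits, hence different vertices. A visit accommodates only two
branches, so no point lies on more than two, and $\sigma$ is simple.
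\end{proof}

Passing to a subsequence, we may assume that the unvisited vertices to the left
of $C_k$ form a fixed set $A$, and those to the right a fixed set $B$. Then
\[
\omega(A)\le 2\pi,\qquad \omega(B)\le 2\pi .
\]
At a visited vertex $v$, the single arc of $C_k\cap D_v$ divides $\partial D_v$
into a left and a right interval. We may assume that the angles they subtend
converge, to $\theta_L(v)$ and $\theta_R(v)$. These sum to $2\pi-\omega(v)$, so
at least one of them is less than $\pi$. If $Q$ is simple they are its angles
at $v$. If $Q$ turns back at $v$, one of them is $0$.

The next lemma is the heart of the proof. Of two vertices that allow shortcuts
to opposite sides, at least one can be released without upsetting the balance.

\begin{lemma}\label{lem:exchange}
There are no two distinct visited vertices $x,y$ with $\theta_L(x)<\pi$ and
$\theta_R(y)<\pi$.
\end{lemma}
\begin{proof}
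Suppose there are. The sets $B\cup\{x\}$ and $A\cup\{y\}$ are disjoint, so one
of them has curvature at most $2\pi$. By symmetry assume it is $B\cup\{x\}$.

In $D_x$, replace the arc of $C_k$ by the chord across the left sector. This
puts $x$ on the right. At every other visited vertex $v$, replace the arc by
the two radii to its ends, which puts $v$ on the curve. The new curve has
exactly $A$ on its left and $B\cup\{x\}$ on its right, so it is balanced. We
have saved at least $2r(1-\sin(\theta_L(x)/2))-o(1)$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:one}
Every convex polyhedron has a simple closed geodesic, or else a simple closed
quasigeodesic that passes through exactly one vertex and has angle less than
$\pi$ on both sides there. The curve can be chosen to be shortest among all
simple closed quasigeodesics.
\end{theorem}
\begin{proof}
If a polygonal disk has angle $\pi$ at every boundary point, then a collar of
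its boundary is a flat cylinder. The disk therefore contains a simple closed
geodesic as long as its boundary. We use this in three of the following four
cases.
\begin{enumerate}
\item \emph{$Q$ visits no vertex.} It is a closed geodesic without transversal
crossings, so its image is a simple closed geodesic.

\item \emph{$Q$ is a doubled segment $\sigma$ with ends $x,y$.} Say
$\theta_L(x)=0$. By Lemma~\ref{lem:exchange}, $\theta_R(y)\ge\pi$. Hence
$\theta_L(y)=0$, and the lemma gives $\theta_R(x)\ge\pi$ as well. So
$\omega(x),\omega(y)\le\pi$. For large $k$, the curve $C_k$ lies in a thin disk
around $\sigma$, and all other vertices are on the same side of it. Balance
gives $\omega(x)+\omega(y)\ge2\pi$. Both total angles are therefore $\pi$, and
cutting $\PP$ along $\sigma$ leaves a disk with straight boundary.

\item \emph{$Q$ is simple and visits at least two vertices.} Say
$\theta_L(x)<\pi$. Every other visited vertex $y$ has $\theta_R(y)\ge\pi$ by
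Lemma~\ref{lem:exchange}, hence $\theta_L(y)<\pi$. Applying the lemma again,
$\theta_R(x)\ge\pi$. On the other hand, \eqref{eq:GB} gives
\[
\sum_v\bigl(\pi-\theta_R(v)\bigr)=2\pi-\omega(B)\ge0 .
\]
So every $\theta_R(v)$ equals $\pi$, and the right side of $Q$ is a disk with
straight boundary.

\item \emph{$Q$ is simple and visits one vertex $u$.} By~\eqref{eq:GB},
\[
\pi-\theta_L(u)=2\pi-\omega(A)\ge0,\qquad
\pi-\theta_R(u)=2\pi-\omega(B)\ge0 .
\]
So $Q$ is a quasigeodesic. If either angle equals $\pi$, that side is a disk
with straight boundary. Otherwise $Q$ is the required curve.
\end{enumerate}
In each case the curve found has length at most $\lambda$. Every simple closed
quasigeodesic is balanced, so none is shorter.
\end{proof}

Neither alternative can be dropped. If no set of vertices has curvature exactly
$2\pi$, there is no simple closed geodesic. The cube, on the other hand, has no
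simple closed quasigeodesic through exactly one vertex~\cite{DDTY}.

\section{Splitting the Vertex}

A \emph{digon} is a disk bounded by two geodesic segments of equal length with
the same endpoints. To \emph{tailor} it is to delete its interior and glue the
two segments together~\cite{OV21}.

\begin{lemma}\label{lem:split}
Let $Q$ be a simple closed quasigeodesic through exactly one vertex $u$, with
both angles at $u$ less than $\pi$. Every neighborhood of $u$ contains a digon
around $u$ whose tailoring yields a convex polyhedron with one more vertex than
$\PP$ and with a simple closed geodesic.
\end{lemma}
\begin{proof}
Let $a$ and $b$ be the points at a small distance $t$ from $u$ along the two
ends of $Q$. The left sector at $u$ has angle $\theta_L\in(0,\pi)$, so the
perpendiculars to $Q$ at $a$ and $b$ meet inside it, at a point $x$ on its
bisector. In the right sector they meet at a point $y$. Both points tend to $u$
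as $t\to0$. The paths $xay$ and $xby$ are straight and equally long. They bound
a digon containing $u$, with angle $\pi-\theta_L$ at $x$ and $\pi-\theta_R$ at
$y$.

Tailor this digon. The vertex $u$ disappears, $x$ and $y$ acquire curvatures
$\pi-\theta_L$ and $\pi-\theta_R$, and no other curvature changes. By
Alexandrov's theorem the result is a convex polyhedron. The points $a$ and $b$
are identified, and what remains of $Q$ meets the seam at right angles from
both sides. It is a simple closed geodesic.
\end{proof}

\section{Slitting the Halves}

We need the convex case of the construction in~\cite{IOV}, and include its
short proof. Let $H$ be a polygonal disk whose interior vertices have positive
curvature and whose boundary angles are at most $\pi$. For each interior vertex
$v$ choose a shortest path to $\partial H$, the \emph{slit} of $v$. Its other
end $v'$ is the \emph{foot} of $v$.

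\begin{lemma}\label{lem:flat}
The slits are pairwise disjoint. At each foot the boundary is straight and the
slit is perpendicular to it. The disk $H$, cut along the slits, is isometric to
a subset of a planar convex polygon $H^\triangle$ in such a way that
$\partial H$ is carried into $\partial H^\triangle$. The perimeter of
$H^\triangle$ is at most $|\partial H|+2\pi h$, where $h$ is the length of the
longest slit.
\end{lemma}
\begin{proof}
Both angles at a foot are at least $\pi/2$, or the slit could be shortened.
Hence both equal $\pi/2$. A shortest path has no corner and no vertex in its
interior. If two slits met at an interior point, we could exchange their final
portions and still have shortest paths, so they would be collinear. The same is
true if they shared a foot. One slit would then pass through the vertex of the
other, which is impossible.

Into the slit of $v$ glue two isosceles triangles side by side, each with its
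apex at $v$, apex angle $\omega(v)/2$, and legs as long as the slit. The
resulting disk $H^\triangle$ is flat. Its new boundary angles are
$\pi-\omega(v)/4$ and $\pi-\omega(v)/2$. A flat disk with all boundary angles
at most $\pi$ is a convex polygon. The two bases inserted at $v$ have total
length at most $h\,\omega(v)$, and these curvatures sum to at most $2\pi$
by~\eqref{eq:GB}.
\end{proof}

\section{Joining the Slits into One Path}

A path can reach a vertex by going up one side of its slit and coming back down
the other. This detaches a thin \emph{tooth} from the surface around the slit,
and the teeth must be given room in the plane. We make room by winding the path
around a closed geodesic. The ends of the path then act as hinges that swing
long strips apart.

\begin{lemma}\label{lem:zip}
A convex polyhedron with a simple closed geodesic has an unzipping.
\end{lemma}
\begin{proof}
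Let $G$ be the geodesic and $L=|G|$. Each side of $G$ contains curvature
$2\pi$, hence at least two vertices, hence a vertex of curvature at most $\pi$.
Choose such vertices $x$ above $G$ and $y$ below it. Choose slits from all
vertices to $G$.

For small $\eps>0$, the points within $\eps$ of $G$ form a flat cylinder, with
coordinates $(s,t)$, where $s$ is taken modulo $L$ and $|t|\le\eps$. Let $H_+$
and $H_-$ be the disks above and below the cylinder. The parts of the slits in
these disks are slits in the sense of Lemma~\ref{lem:flat}, and we now use the
word for those parts. The $s$-coordinate $s(v)$ of each foot does not depend on
$\eps$. Put $s(y)=0$, and let $X$ be a real number congruent to $s(x)$ modulo
$L$. We shall first take $X$ large, and then $\eps$ small.

\medskip\noindent\emph{The pieces.}
For $j=0,1,2$, let $\alpha_j$ be the helix that lifts to the segment from
$(-j\eps,-\eps)$ to $(X+(2-j)\eps,\eps)$. These three parallel helices cut the
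cylinder into three parallelograms:
\begin{itemize}
\item the thin \emph{arm} $A_y$, between $\alpha_0$ and $\alpha_1$;
\item the thin arm $A_x$, between $\alpha_1$ and $\alpha_2$;
\item the remainder $M$, whose lower side is $0\le s\le L-2\eps$ and whose
upper side is $X+2\eps\le s\le X+L$.
\end{itemize}
For each vertex $v\ne x,y$, its tooth is the isosceles triangle around its
slit, with apex $v$ and base $|s-s(v)|\le\eps$ on the rim of the cylinder.

Let $z_x$ be the point at distance $\eps$ from $x$, in the direction that makes
the angle $\pi-\omega(x)/2$ with the slit on each side. Join $z_x$ to the two
rim points $s=s(x)\pm\eps$ by segments alongside the slit. The region so
enclosed is the \emph{hinge} of $x$. The slit and the segment $xz_x$ divide it
into two convex quadrilaterals, mirror images of one another. Define $z_y$ and
the hinge of $y$ likewise. For small $\eps$ the teeth and hinges are pairwise
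disjoint. Let $B_\pm$ be the closure of what remains of $H_\pm$ when they are
removed.

\medskip\noindent\emph{The path.}
Define $\gamma$ as follows.
\begin{enumerate}
\item From $y$, follow its slit to the cylinder, and then $\alpha_0$ to the
upper rim.
\item Follow the upper rim from $s=X+2\eps$ to $s=X+L-\eps$, replacing the base
of each tooth by its other two sides.
\item Go around the hinge of $x$ by way of $z_x$, and descend $\alpha_1$.
\item Go around the hinge of $y$ by way of $z_y$, and follow the lower rim from
$s=\eps$ to $s=L-2\eps$, again passing around the teeth.
\item Climb $\alpha_2$, and follow the slit of $x$ to $x$.
\end{enumerate}
This path is simple and contains every vertex. In the cut surface each tooth is
attached to $M$ along its base. The other pieces are attached in a chain,
\[
B_+,\quad A_y,\quad \text{hinge of }y,\quad M,\quad
\text{hinge of }x,\quad A_x,\quad B_- .
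\]
In each hinge, one quadrilateral stands on $M$ and the other on the arm, and
the two are joined along $xz_x$ or $yz_y$. We call them the \emph{inner} and
the \emph{outer} quadrilateral. By Lemma~\ref{lem:flat}, $B_\pm$ develops
injectively into the convex polygon $H_\pm^\triangle$, whose diameter is
bounded independently of $X$ and $\eps$. All the other pieces are convex
polygons.

\medskip\noindent\emph{The layout.}
Develop the cut surface, holding $M$ in its $(s,t)$ coordinates. As $\eps\to0$,
$M$ tends to the segment $[0,X+L]\times\{0\}$. The upper teeth tend to distinct
vertical segments pointing upward, at abscissas in $(X,X+L)$. The inner
quadrilateral of $x$ tends to the vertical segment at $s=X+L$ that ends at
$x=(X+L,\ell)$, where $\ell>0$ is the distance from $x$ to $G$.

Write $\omega=\omega(x)$. Passing through the hinge rotates the outer
quadrilateral and $A_x$ counterclockwise about $x$ by $\omega$, from the
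positions they would have beside $M$. Their limits are the segments
\begin{align}
&x+\tau(\sin\omega,-\cos\omega), && 0\le\tau\le\ell, \label{eq:link1}\\
&x+\ell(\sin\omega,-\cos\omega)-\tau(\cos\omega,\sin\omega),
&& 0\le\tau\le X. \label{eq:link2}
\end{align}
The picture at $y$ has the same form, turned through a half-turn.

Scale the layout by $1/X$ and let $X\to\infty$. It tends to a chain of three
unit segments. The middle one, from $M$, is horizontal. From its left end $A_y$
leaves in direction $\omega(y)$, and from its right end $A_x$ leaves in
direction $\pi+\omega(x)$. Since both curvatures lie in $(0,\pi]$, this chain
is simple. The pieces $B_+$ and $B_-$ shrink to its two free ends. The lower
teeth and the hinge of $y$ shrink to its left joint, and the upper teeth and
the hinge of $x$ to its right joint.

Fix $X$ so large that pieces with disjoint scaled limits are disjoint. Up to
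the symmetry between $x$ and $y$, the following pairs remain to be checked.
\begin{enumerate}
\item \emph{$B_-$ and $A_x$.} Their common segment lies on the boundary of the
convex polygon $H_-^\triangle$. So $B_-$ lies on one side of the line through
that segment. The parallelogram $A_x$ lies on the other side, and meets the
line only in that segment.

\item \emph{A tooth or quadrilateral, and the parallelogram on which it
stands.} These lie on opposite sides of the line through their common segment,
and meet only in that segment.

\item \emph{The two quadrilaterals of $x$.} They are convex, and are mirror
images in the line $xz_x$. They meet only in the segment $xz_x$.

\item \emph{All other pairs among $M$, $A_x$, the upper teeth and the two
quadrilaterals of $x$.} We claim that their limits as $\eps\to0$ are disjoint.
This is clear for two teeth, or a tooth and the inner quadrilateral. It remains
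to show that \eqref{eq:link1} and \eqref{eq:link2} meet the limits of $M$, the
upper teeth and the inner quadrilateral only at $x$. Those limits lie in the
quadrant $s\le X+L$, $t\ge0$.

For $\tau>0$, a point of~\eqref{eq:link1} has $s>X+L$, unless $\omega=\pi$, in
which case it is directly above $x$. For $\tau>0$, a point of~\eqref{eq:link2}
has $s>X+L$, unless $\omega<\pi/2$ and $\tau\ge\ell\tan\omega$. In that case
\[
t=\ell-\ell\cos\omega-\tau\sin\omega\le\ell-\ell/\cos\omega<0 .
\]
The claim follows, so these pairs are disjoint for small $\eps$.
\end{enumerate}
Thus two pieces meet in the plane only along a segment by which they are
attached. The development is injective, and $\gamma$ is an unzipping.
\end{proof}

Theorem~\ref{thm:one} and Lemmas~\ref{lem:split} and~\ref{lem:zip} now combine
to give the following.

\begin{theorem}\label{thm:zip}
Let $\PP$ be a convex polyhedron with $n$ vertices. Either $\PP$ has an
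unzipping, or it has a vertex $u$ with this property: every neighborhood of $u$
contains a digon whose tailoring yields a convex polyhedron with $n+1$ vertices
that has an unzipping.
\end{theorem}

When two vertices are sharp enough, the teeth find room without any winding or
tailoring. This yields a counterpart, for unzippings, of Ghomi's theorem that
every convex polyhedron has an affine image with an edge unfolding~\cite{Gho}.

\begin{theorem}\label{thm:sharp}
A convex polyhedron with two vertices of curvature greater than $\pi$ has an
unzipping. Hence every three-dimensional convex polyhedron has an affine image
with an unzipping.
\end{theorem}
\begin{proof}
Cut along a shortest path $\sigma$ between the two vertices. This gives a disk
$H$ whose boundary is straight except for two angles less than $\pi$. By
Lemma~\ref{lem:flat}, every slit ends perpendicularly at an interior point of
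$\sigma$. Parametrize $\sigma$ by arc length. For a slit that arrives from the
left at position $f$, let its tooth be the right triangle with the slit as one
leg and $[f,f+\eps]$ as its base. For a slit that arrives from the right, use
the base $[f-\eps,f]$.

Follow $\sigma$, replacing each base by the other two sides of its tooth. For
small $\eps$ this is a simple path through all the vertices. Each tooth remains
attached along its base to the opposite side of $\sigma$. The rest of the
surface develops injectively into the convex polygon $H^\triangle$, and the
bases become disjoint segments of $\partial H^\triangle$. Each tooth lies
outside $H^\triangle$, in the half-strip erected perpendicularly on its base.
The nearest-point map onto $H^\triangle$ sends each half-strip to its own base,
so the half-strips are disjoint. The path is therefore an unzipping.

For the second statement, choose the vertical direction so that the highest and
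lowest vertices are unique, and stretch vertically. The edges at these two
vertices tend to the vertical, so their total angles tend to $0$.
\end{proof}

\section{Future Work}

The main open question is whether the tailoring in Theorem~\ref{thm:zip} can be
dispensed with. If the digon is restored, the helices of Lemma~\ref{lem:zip}
acquire a corner each time they pass $u$. The arms then develop along polygons
instead of straight lines, and we can no longer move their ends as far apart as
we wish. The difficulty appears greatest when $u$ is much sharper than every
other vertex.

Theorem~\ref{thm:one} accounts for only the shortest of Pogorelov's three
quasigeodesics. Every tetrahedron also has simple closed quasigeodesics through
exactly two and exactly three vertices~\cite{OV22}. It would be interesting to
know whether Pogorelov's other two curves can always be chosen, on any convex
polyhedron, to meet at most two and at most three vertices.

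\section*{Appendix: Symbol Glossary}
\begin{tabular}{ll}
$\PP$ & convex polyhedron\\
$\omega(v)$, $\omega(S)$ & curvature of a vertex, of a set\\
$\lambda$ & infimum of the lengths of balanced curves\\
$C_k$, $Q$ & minimizing sequence, and its limit\\
$D_v$ & disk of radius $r$ about a visited vertex\\
$A$, $B$ & unvisited vertices to the left, to the right\\
$\theta_L(v)$, $\theta_R(v)$ & left and right angles of $Q$ at $v$\\
$u$ & the one vertex on $Q$\\
$H$, $H^\triangle$ & disk with convex boundary, and its flattening\\
$G$, $L$ & simple closed geodesic, and its length\\
$\alpha_0,\alpha_1,\alpha_2$ & helices, each advancing by $X+2\eps$\\
$M$, $A_x$, $A_y$ & middle strip and the two arms\\
$z_x$, $z_y$ & tips of the hinges\\
$H_\pm$, $B_\pm$ & the two halves, before and after removing teeth and hinges\\
$\gamma$ & the cut path
\end{tabular}

\begin{thebibliography}{DDTY17}

\bibitem[Ale05]{Ale}
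A.~D. Alexandrov.
\emph{Convex Polyhedra}. Springer, 2005.

\bibitem[AO92]{AO}
B.~Aronov and J.~O'Rourke.
Nonoverlap of the star unfolding.
\emph{Discrete Comput. Geom.}, 8:219--250, 1992.

\bibitem[CdM22]{CdM}
J.~Chartier and A.~de~Mesmay.
Finding weakly simple closed quasigeodesics on polyhedral spheres.
arXiv:2203.05853, 2022.

\bibitem[Cro82]{Cro}
C.~B. Croke.
Poincar\'e's problem and the length of the shortest closed geodesic on a convex
hypersurface.
\emph{J. Differential Geom.}, 17:595--634, 1982.

\bibitem[DDL+10]{Zip}
E.~D. Demaine, M.~L. Demaine, A.~Lubiw, A.~Shallit, and J.~L. Shallit.
Zipper unfoldings of polyhedral complexes.
In \emph{Proc. 22nd Canad. Conf. Comput. Geom.}, pages 219--222, 2010.

\bibitem[DDTY17]{DDTY}
D.~Davis, V.~Dods, C.~Traub, and J.~Yang.
Geodesics on the regular tetrahedron and the cube.
\emph{Discrete Math.}, 340:3183--3196, 2017.

\bibitem[DFO07]{DFO}
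M.~Damian, R.~Flatland, and J.~O'Rourke.
Epsilon-unfolding orthogonal polyhedra.
\emph{Graphs Combin.}, 23 (Suppl.):179--194, 2007.

\bibitem[DHK20]{DHK}
E.~D. Demaine, A.~C. Hesterberg, and J.~S. Ku.
Finding closed quasigeodesics on convex polyhedra.
arXiv:2008.00589, 2020.

\bibitem[Gho14]{Gho}
M.~Ghomi.
Affine unfoldings of convex polyhedra.
\emph{Geom. Topol.}, 18:3055--3090, 2014.

\bibitem[HM96]{HM}
J.~Hass and F.~Morgan.
Geodesics and soap bubbles in surfaces.
\emph{Math. Z.}, 223:185--196, 1996.

\bibitem[IOV08]{IOV}
J.~Itoh, J.~O'Rourke, and C.~V\^{\i}lcu.
Unfolding convex polyhedra via quasigeodesic star unfoldings.
arXiv:0812.2257, 2008. See also \emph{Discrete Comput. Geom.}, 44:35--54, 2010.

\bibitem[KL16]{KL}
S.~Kiazyk and A.~Lubiw.
Star unfolding from a geodesic curve.
\emph{Discrete Comput. Geom.}, 56:1018--1036, 2016.

\bibitem[O'R15]{OR15}
J.~O'Rourke.
Spiral unfoldings of convex polyhedra.
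arXiv:1509.00321, 2015.

\bibitem[O'R18]{OR18}
J.~O'Rourke.
Un-unzippable convex caps.
arXiv:1802.01621, 2018.

\bibitem[OV21]{OV21}
J.~O'Rourke and C.~V\^{\i}lcu.
Reshaping convex polyhedra.
arXiv:2107.03153, 2021.

\bibitem[OV22]{OV22}
J.~O'Rourke and C.~V\^{\i}lcu.
Simple closed quasigeodesics on tetrahedra.
arXiv:2203.04745, 2022.

\bibitem[Pog49]{Pog}
A.~V. Pogorelov.
Quasi-geodesic lines on a convex surface.
\emph{Mat. Sbornik}, 25:275--306, 1949.

\bibitem[Poi05]{Poi}
H.~Poincar\'e.
Sur les lignes g\'eod\'esiques des surfaces convexes.
\emph{Trans. Amer. Math. Soc.}, 6:237--274, 1905.

\end{thebibliography}
\end{document}
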